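\documentclass[reqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\renewcommand{\d}{{\rm d}}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Bary}{{\rm Bar}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Metric Sobolev spaces up to the boundary:\\ density of continuous functions and removable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

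\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be an open subset of a complete and separable metric measure space and let $p\in[1,\infty)$. We determine the closure, in the $p$-Sobolev space of $\Omega$, of the functions that are continuous up to the boundary. It consists of the functions having a $p$-integrable upper gradient along the curves that meet the complement of $\Omega$ in at most countably many points. We also give a necessary and sufficient condition for this closure to be the whole space. For a bounded simply connected planar domain and $p=2$, the condition says that the Riemann map is injective on the circle outside a set of zero logarithmic capacity.

As a further consequence, we characterise the closed null sets that are removable for continuous Sobolev functions, for every $p$ and with no doubling or Poincar\'e hypothesis. The case of compact subsets of $\R^n$ with $p=n$ is a recent theorem of Ntalampekos.
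\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
\subsubsection{The Euclidean setting}
Let $\Omega\subseteq\R^n$ be open and $p\in[1,\infty)$. The Meyers--Serrin theorem approximates any element of $W^{1,p}(\Omega)$ by functions that are smooth in $\Omega$, but gives no control of them at the boundary. Denote by $H^{1,p}_c(\Omega)$ the closure in $W^{1,p}(\Omega)$ of the Sobolev functions that extend continuously to $\overline\Omega$. This is the space in which Robin problems on rough domains are usually posed \cite{AW}. Two classical problems ask when it is as large, or as small, as it can be.
\begin{itemize}
\item The {\bf density problem}: for which $\Omega$ is $H^{1,p}_c(\Omega)=W^{1,p}(\Omega)$? For $p=2$ this is the regularity on $\overline\Omega$ of the Neumann Dirichlet form, the standard hypothesis for constructing reflecting Brownian motion as a diffusion on the Euclidean closure \cite{FOT}.
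\item The {\bf removability problem}: for which closed null sets $E$ does every continuous function on $\R^n$ that lies in $W^{1,p}(\R^n\setminus E)$ lie in $W^{1,p}(\R^n)$? Equivalently, when is $H^{1,p}_c(\R^n\setminus E)=W^{1,p}(\R^n)$?
\end{itemize}

\subsubsection{Earlier work}
Density fails for a slit disc. It holds for bounded domains with continuous boundary \cite{Ma}, for Sobolev extension domains, and for planar Jordan domains, by Lewis \cite{Le} and Koskela--Zhang \cite{KZ}. In all these cases even the restrictions of smooth functions on $\R^n$ are dense. Smith, Stanoyevitch and Stegenga \cite{SSS} studied the obstruction caused by two-sided boundary points. Bishop \cite{Bi} then found a simply connected domain without such points on which smooth approximation still fails. To our knowledge, no necessary and sufficient condition was available for the density problem, even for simply connected planar domains and $p=2$.

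In the metric setting, Eriksson-Bique and Poggi-Corradini \cite{EP} proved that continuous functions are dense in the Newtonian space of a locally complete space. Applied to $\Omega$, their theorem gives continuity in the interior only. Applied to $\overline\Omega$, it concerns a space that can be strictly smaller than $H^{1,p}_c(\Omega)$.

Sufficient conditions for removability are due to Jones \cite{Jo} and Jones--Smirnov \cite{JS}. The answer depends on $p$: the Sierpi\'nski gasket is removable exactly for $p>2$ \cite{N19,N20}. Ntalampekos \cite{N24a,N24b} called a set \emph{countably negligible for extremal distances} (CNED) if the $n$-modulus of the curves joining two continua is unchanged when one keeps only the curves meeting the set countably. He proved that closed CNED sets are removable for $p=n$ and asked about the converse. He has recently proved it for compact sets in \cite{N26}, where he also records that in the plane both properties are equivalent to conformal removability. That is the closest work to ours, although we do not use it.

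\subsubsection{The results}
We work in an arbitrary metric measure space $(\X,\sfd,\mm)$, with an open set $\Omega\subseteq\X$ and $p\in[1,\infty)$. The Newtonian space $N^{1,p}(\Omega)$ replaces $W^{1,p}(\Omega)$. Let $\F_\sigma$ be the family of curves that meet $E=\X\setminus\Omega$ in at most countably many points. Let $N^{1,p}_\sigma(\Omega)$ consist of the Sobolev functions that can be extended to $\X$ so as to have a $p$-integrable upper gradient along $\F_\sigma$. The main result, Theorem \ref{thm:closure}, is the identity
\begin{equation}\label{eq:main}
H^{1,p}_c(\Omega)=N^{1,p}_\sigma(\Omega).
\end{equation}
Its proof answers both problems.
\begin{itemize}
\item[1)] Density holds if and only if $\Omega$ is not \emph{$p$-two-sided} (Theorem \ref{thm:density}). Being $p$-two-sided means that two open subsets of $\Omega$ are joined inside $\Omega$ by a curve family of finite modulus, while a family of positive modulus passes directly from one to the other through boundary points.
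\item[2)] For a bounded simply connected planar domain and $p=2$, density holds if and only if the Riemann map is injective on the circle outside a set of zero logarithmic capacity. There is a version for every $p$ (Theorem \ref{thm:planar}).
\item[3)] A closed null set $E$ is removable if and only if restricting to $\F_\sigma$ leaves the $p$-modulus of every condenser unchanged (Theorem \ref{thm:removable}). For $p=1$ the converse implication also uses weighted moduli.
\end{itemize}
Statement 3) extends \cite{N26} to all finite exponents and all metric measure spaces. As far as we know, \eqref{eq:main}, 1) and 2) are new already in $\R^2$ with $p=2$. We do not treat $p=\infty$ or higher-order spaces.

\subsection{Contents of this work}
The method comes from the proof by Ambrosio, Ikonen, Lu\v ci\'c and Pasqualetto \cite{AILP} that Sobolev spaces defined by plans and by modulus agree, also for $p=1$. There, a sequence of Lusin sets with summable errors supplies compactness, and convex duality then links curve families with measures on curves. We use the same two steps. The new difficulty is that $\F_\sigma$ is not stable under uniform limits, so limits of curves have to be replaced by infinite concatenations.

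\paragraph{Section \ref{sec:prelim}.} We introduce systems of curves and the function spaces, and quote the theorem of \cite{AILP} that we need.

\paragraph{Section \ref{sec:qc}.} We prove that a function with an upper gradient along infinite concatenations is quasicontinuous. The compact sets are images of inverse limits of Lusin sets.

\paragraph{Section \ref{sec:duality}.} Quasicontinuity shows that a certain cone of measures, which contains the boundaries of test plans, is weakly$^*$ closed. A separating functional is then the required continuous approximation.

\paragraph{Section \ref{sec:density}.} We prove \eqref{eq:main} and solve the density problem.

\paragraph{Section \ref{sec:removable}.} We treat removability, and return to smooth approximation in $\R^n$.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
Throughout, $(\X,\sfd)$ is a complete and separable metric space and $\mm$ is a Borel measure that is finite on bounded sets. The set $\Omega\subseteq\X$ is open, $E=\X\setminus\Omega$, $p\in[1,\infty)$, and $q$ is the conjugate exponent. We write $\mathcal L^p_+(\mm)$ for the $p$-integrable Borel functions $\X\to[0,\infty]$.

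A \textbf{curve} is a continuous map $\gamma\colon[0,1]\to\X$ of finite length $\ell(\gamma)$. Curves form a Borel subset of $C([0,1];\X)$, and $\gamma\mapsto\int_\gamma\rho\,\d s$ is Borel for every Borel $\rho\geq0$ \cite[Section 2.4]{AILP}. When a measurable non-negative function is integrated along curves, we replace it by a Borel majorant equal to it almost everywhere.

The modulus $\Mod_p(\Gamma)$ is the infimum of $\int\rho^p\,\d\mm$ over the Borel $\rho\geq0$ that are \textbf{admissible}, meaning that $\int_\gamma\rho\,\d s\geq1$ for all $\gamma\in\Gamma$. It vanishes if and only if some $h\in\mathcal L^p_+(\mm)$ has infinite integral on every $\gamma\in\Gamma$. The expression `$p$-a.e.\ curve' refers to $\Mod_p$. We denote by $\Gamma(F_1,F_2)$ the family of curves from $F_1$ to $F_2$.

We use the following classical facts.
\begin{itemize}
\item Souslin subsets of Polish spaces are universally measurable. They are stable under Borel images and under countable unions, intersections and products. Compositions of universally measurable maps are universally measurable \cite{Ke}.
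\item (Jankov--von Neumann) A Souslin set $R\subseteq Y\times Z$ contains the graph of a universally measurable map defined on the projection of $R$ to $Y$ \cite[Theorem 18.1]{Ke}.
\item (Krein--\v Smulian) In the dual of a separable Banach space, a weakly$^*$ sequentially closed convex set is weakly$^*$ closed \cite[Section V.12]{Co}.
\end{itemize}

\subsection{Systems of curves}
The \textbf{subcurves} of $\gamma$ are the curves $r\mapsto\gamma_{(1-r)s+rt}$ with $s,t\in[0,1]$. Reversal is thus included.

\begin{definition}[System]
A \textbf{system} is a family of curves that contains all constant curves and all subcurves of its members. A Borel function $\rho\geq0$ is an \textbf{upper gradient of $v\colon\X\to\R$ along} a system $\F$ if
\[
|v(\gamma_1)-v(\gamma_0)|\leq\int_\gamma\rho\,\d s\quad\text{for every }\gamma\in\F.
\]
It is a \textbf{weak upper gradient} if this holds for $p$-a.e.\ $\gamma\in\F$.
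\end{definition}
A weak upper gradient becomes an upper gradient after adding a function of arbitrarily small $L^p$-norm. Two systems matter to us. The Borel system $\F_\Omega$ consists of the constant curves and the curves contained in $\Omega$. The system $\F_\sigma$ consists of the curves whose image meets $E$ in an at most countable set. A curve has zero length in a countable set, so integrals along $\F_\sigma$ do not depend on the values of the integrand on $E$.

Let $\gamma^1,\gamma^2,\ldots$ be curves with $\gamma^i_1=\gamma^{i+1}_0$ and $\sum_i\ell(\gamma^i)<\infty$. Their \textbf{infinite concatenation} runs through $\gamma^i$ on $[1-2^{1-i},1-2^{-i}]$ and ends at $\lim_i\gamma^i_1$, which exists by completeness. Given a system $\F$, we denote by $\F^+$ the family of subcurves of infinite concatenations of members of $\F$.

For Borel $\rho\geq0$, the \textbf{chain distance} is
\[
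\delta(x,y)=\delta_{\F,\rho}(x,y)\coloneqq\inf\Big\{\sum_{i=1}^n\int_{\gamma^i}\rho\,\d s\;\Big|\;n\geq1,\ \gamma^i\in\F,\ \gamma^1_0=x,\ \gamma^i_1=\gamma^{i+1}_0,\ \gamma^n_1=y\Big\}\in[0,\infty].
\]
We put $\delta_A(x)\coloneqq\inf_{y\in A}\delta(x,y)$, with $\inf\varnothing=\infty$.

\begin{lemma}\label{lem:souslin}
Let $\F$ be a Souslin system and let $\rho\geq0$ be Borel.
\begin{itemize}
\item[\rm i)] $\F^+$ is a Souslin system containing $\F$. If $\F\subseteq\F_\sigma$, then $\F^+\subseteq\F_\sigma$.
\item[\rm ii)] The sets $\{\delta<r\}\subseteq\X\times\X$ are Souslin. If $A\subseteq\X$ is Borel, $f\colon A\to\R$ is bounded and Borel, and $M\in\R$, then
\[
x\mapsto\min\Big\{M,\inf_{y\in A}\big(f(y)+\delta(x,y)\big)\Big\}
\]
is bounded and universally measurable, and has $\rho$ as an upper gradient along $\F$.
\end{itemize}
\end{lemma}
\begin{proof}
i) The sequences in $\F$ that can be concatenated form a Souslin set. On it, concatenation is a pointwise limit of continuous maps, hence is Borel. The subcurve depends continuously on $(\gamma,s,t)$. So $\F^+$ is Souslin. Following a curve by constant curves shows that $\F\subseteq\F^+$. The image of an infinite concatenation is the union of the images of the $\gamma^i$ and of one more point, which gives the last claim.

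ii) For each $n$, the chains of $n$ curves with cost less than $r$ form a Souslin set, and $\{\delta<r\}$ is the union of their images under the endpoint map. It follows that the strict sublevel sets of the displayed function are Souslin. The upper gradient inequality is the triangle inequality for $\delta$.
\end{proof}

\subsection{Sobolev spaces}
For measurable $u\colon\Omega\to\R$ we set
\[
\|u\|_{N^{1,p}(\Omega)}\coloneqq\inf\big\{\||u|+\rho\|_{L^p(\mm|_\Omega)}\;\big|\;\rho\text{ is an upper gradient of }u\text{ along }\F_\Omega\big\}.
\]
The functions for which this is finite, identified when they agree a.e., form the Banach space $N^{1,p}(\Omega)$. The norm is equivalent to the usual one. We always work with representatives of finite norm. For open $\Omega\subseteq\R^n$ with Lebesgue measure, $N^{1,p}(\Omega)=W^{1,p}(\Omega)$.

We use three standard facts \cite{BB,HKST}. Truncations of $u$ converge to $u$ in norm. Multiplication by a bounded Lipschitz function is a bounded operator. The minimal weak upper gradient is unchanged by restriction to an open subset.

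\begin{definition}[The spaces $H^{1,p}_c$ and $N^{1,p}_\sigma$]
We denote by $H^{1,p}_c(\Omega)$ the closure in $N^{1,p}(\Omega)$ of
\[
\{w|_\Omega\mid w\in C(\X),\ w|_\Omega\in N^{1,p}(\Omega)\}.
\]
We denote by $N^{1,p}_\sigma(\Omega)$ the set of $u\in N^{1,p}(\Omega)$ that agree a.e.\ on $\Omega$ with a function $\bar u\colon\X\to\R$ having an upper gradient in $\mathcal L^p_+(\mm)$ along $\F_\sigma$.
\end{definition}
By Tietze's theorem, $C(\X)$ may be replaced by $C(\overline\Omega)$. No measurability of $\bar u$ on $E$ is required.

\begin{lemma}\label{lem:cont}
If $w\in C(\X)$, every upper gradient $\rho$ of $w$ along $\F_\Omega$ is an upper gradient along $\F_\sigma$.
\end{lemma}
\begin{proof}
Let $\gamma\in\F_\sigma$, $f=w\circ\gamma$ and $Z=\gamma^{-1}(E)$. The set $f(Z)$ is countable. For each component $I$ of $[0,1]\setminus Z$, the interval $f(I)$ has length at most $\int_{\gamma|_I}\rho\,\d s$. So the interval $f([0,1])$ has length at most $\int_\gamma\rho\,\d s$.
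\end{proof}

Let $\gamma$ be non-constant and let $J$ be $[0,1]$ or $[0,1)$. If the pair $(z,\rho)$ satisfies the upper gradient inequality on all compact subintervals of $J$, then averaging gives
\begin{equation}\label{eq:fuglede}
\sup_J|z\circ\gamma|\leq\frac1{\ell(\gamma)}\int_\gamma|z|\,\d s+\int_\gamma\rho\,\d s.
\end{equation}
For a sequence of such pairs $(z_k,\rho_k)$, it follows that $\sum_k\sup_J|z_k\circ\gamma|<\infty$ whenever $h=\sum_k(|z_k|+\rho_k)$ has finite integral on $\gamma$. If $h$ is $p$-integrable, this excludes only a family of zero modulus. We call this \textbf{Fuglede's argument}.

\subsection{Test plans}
Let ${\rm e}_t(\gamma)=\gamma_t$. A \textbf{$q$-test plan} is a probability measure $\pi$ on absolutely continuous curves with two properties. First, $({\rm e}_t)_\#\pi\leq C\mm$ for all $t$ and some $C$. Second, the metric speed lies in $L^q(\pi\otimes\d t)$. Its \textbf{barycenter} $\Bary(\pi)\in L^q(\mm)$ is defined by $\int\rho\,\Bary(\pi)\,\d\mm=\iint_\gamma\rho\,\d s\,\d\pi$.

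\begin{theorem}[{\cite[Theorems 5.18 and 7.1]{AILP}}]\label{thm:AILP}
Let $f\in L^p(\mm)$ and $G\in\mathcal L^p_+(\mm)$. Suppose that
\[
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\d\pi(\gamma)\leq\int G\,\Bary(\pi)\,\d\mm\quad\text{for every $q$-test plan }\pi.
\]
Then $f$ has a representative for which $G$ is a weak upper gradient along all curves of $\X$.
\end{theorem}
In \cite{AILP} the hypothesis is the corresponding $\pi$-a.e.\ inequality. It follows from the integrated one, because normalised restrictions of test plans are test plans.

\subsection{Bibliographical notes}
The family $\F_\sigma$ was introduced in \cite{N24a}, and Lemma \ref{lem:cont} is the elementary reason why it is relevant to continuous functions. For $p>1$, Theorem \ref{thm:AILP} goes back to \cite{AGS,ADS}. Theorem numbers in \cite{AILP} refer to the arXiv version of April 2024.

\subsection{List of symbols}
\begin{tabular}{p{3.3cm}p{10.5cm}}
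$\F_\Omega$, $\F_\sigma$ & curves staying in $\Omega$; curves meeting $E$ countably\\
$\F^+$ & subcurves of infinite concatenations in $\F$\\
$\delta_{\F,\rho}$, $\delta_A$ & chain distance; chain distance from $A$\\
$H^{1,p}_c(\Omega)$, $N^{1,p}_\sigma(\Omega)$ & the two sides of \eqref{eq:main}
\end{tabular}

\section{Quasicontinuity along a system of curves}\label{sec:qc}
Fix $x_0\in\X$ and a Borel weight $\omega\colon\X\to(0,1]$ that is bounded away from zero on bounded sets and makes
\[
\nn\coloneqq\omega\,\mm|_\Omega
\]
a finite measure. In this section and the next, $\|\cdot\|_p$ is the norm of $L^p(\nn)$. The measures $\nn$ and $\mm|_\Omega$ have the same null sets and the same curve families of zero modulus.

\subsection{The algebra associated with a system}
\begin{definition}
Given a system $\F$, let $\A(\F)$ be the set of bounded, universally measurable $v\colon\X\to\R$ having an upper gradient $\rho\in\mathcal L^p_+(\nn)$ along $\F$. We put $\|v\|_\F\coloneqq\inf_\rho\||v|+\rho\|_p$.
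\end{definition}
The set $\A(\F)$ is an algebra and a lattice, and it contains the bounded Lipschitz functions. It decreases as $\F$ increases.

\begin{lemma}\label{lem:calculus}
Let $z,\psi\in\A(\F)$ satisfy $|z|,|\psi|\leq1$, and let $\rho\in\mathcal L^p_+(\nn)$ be an upper gradient of $z$ along $\F$. Then
\[
\|z\|_\F\leq\|(1+\rho)\1_{\{z\neq0\}}\|_p,\qquad\|z\psi\|_\F\leq\|\psi\|_\F+\|\psi\rho\|_p.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be an upper gradient of $\psi$. Parametrise by arc length a curve of $\F$ on which $\rho$ has finite integral. Along it $z$ is absolutely continuous, $|z'|\leq\rho$ a.e., and $z'=0$ a.e.\ on $\{z=0\}$. If $\eta$ also has finite integral, the Leibniz rule applies to $z\psi$. Hence, for every $\eps>0$, the functions $\rho\1_{\{z\neq0\}}+\eps\rho$ and $\eta+|\psi|\rho+\eps\rho$ are upper gradients along $\F$ of $z$ and $z\psi$ respectively. Let $\eps\to0$.
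\end{proof}

\subsection{Compact sets from inverse limits}
\begin{definition}
A function $v\in\A(\F)$ is \textbf{$\F$-quasicontinuous} if for every $\eps>0$ there are a compact set $K\subseteq\X$ and $\psi\in\A(\F)$ such that
\[
v|_K\text{ is continuous},\qquad0\leq\psi\leq1,\qquad\psi=1\text{ on }\X\setminus K,\qquad\|\psi\|_\F\leq\eps.
\]
\end{definition}

\begin{theorem}[Quasicontinuity]\label{thm:qc}
If $\F$ is a Souslin system, every $v\in\A(\F^+)$ is $\F$-quasicontinuous.
\end{theorem}
\begin{proof}
Let $\rho\in\mathcal L^p_+(\nn)$ be an upper gradient of $v$ along $\F^+$, with $\rho\geq1$. Then $\delta=\delta_{\F,\rho}$ satisfies $\delta\geq\sfd$. Put $r_j=2^{-j}$ and fix $\eps>0$.

\smallskip\noindent{\bf Step 1.} We construct compact sets $A_j$, $j\geq1$, and continuous maps $P_j\colon A_{j+1}\to A_j$. With $S_0=\X$ and $S_j=\{\delta_{A_j}<r_j\}$, we require for all $j\geq0$ that $A_{j+1}\subseteq S_j$, that $v|_{A_{j+1}}$ is continuous, and that
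\begin{equation}\label{eq:small}
\big\|(1+2\rho/r_{j+1})\1_{S_j\setminus A_{j+1}}\big\|_p\leq\eps2^{-j-1}.
\end{equation}
For $j\geq1$ we also require $\delta(x,P_jx)<r_j$ on $A_{j+1}$.

Lusin's theorem gives $A_1$. Given $A_j$, the set $\{(x,y)\in\X\times A_j\mid\delta(x,y)<r_j\}$ is Souslin and projects onto $S_j$. So it contains the graph of a universally measurable map $P_j\colon S_j\to A_j$. Apply Lusin's theorem to $(P_j,v)$ on $S_j$. It gives a compact set $A_{j+1}\subseteq S_j$ on which both maps are continuous, with $\nn(S_j\setminus A_{j+1})$ so small that \eqref{eq:small} holds.

\smallskip\noindent{\bf Step 2.} The inverse limit
\[
Y\coloneqq\Big\{y\in\prod_{j\geq1}A_j\;\Big|\;P_j(y_{j+1})=y_j\text{ for all }j\Big\}
\]
is compact. For $y\in Y$, join each $y_i$ to $y_{i+1}$ by a chain in $\F$ of cost less than $r_i$. Concatenating these chains for $i\geq j$ gives a curve of $\F^+$. It goes from $y_j$ to $\Lambda(y)\coloneqq\lim_iy_i$, and the integral of $\rho$ on it is at most $2r_j$. Thus
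\[
\sfd(y_j,\Lambda(y))\leq2r_j,\qquad|v(y_j)-v(\Lambda(y))|\leq2r_j.
\]
So $\Lambda$ and $v\circ\Lambda$ are uniform limits of continuous maps on $Y$. The set $K\coloneqq\Lambda(Y)$ is therefore compact. Since $\Lambda\colon Y\to K$ is a quotient map, $v|_K$ is continuous.

\smallskip\noindent{\bf Step 3.} We claim that $x\in K$ whenever $\delta_{A_j}(x)<r_j/2$ for all $j$. Choose $x_n\in A_n$ with $\sfd(x_n,x)\leq r_n$. For $j<n$ put $y^n_j=P_j\circ\cdots\circ P_{n-1}(x_n)\in A_j$, so that $\sfd(y^n_j,x)\leq2r_j$. Along a diagonal subsequence, $y^n_j\to y_j\in A_j$ for every $j$. The maps $P_j$ are continuous, so $y\in Y$, and $\Lambda(y)=x$.

\smallskip\noindent{\bf Step 4.} Define $\psi_0\coloneqq\min\{1,2\delta_{A_1}/r_1\}$ and
\[
\psi_j\coloneqq\min\big\{1,\ 2\delta_{A_{j+1}}/r_{j+1},\ 2(1-\delta_{A_j}/r_j)^+\big\}\quad\text{for }j\geq1.
\]
By Lemma \ref{lem:souslin}, $\psi_j\in\A(\F)$ with upper gradient $2\rho/r_{j+1}$. It vanishes outside $S_j\setminus A_{j+1}$. Lemma \ref{lem:calculus} and \eqref{eq:small} give $\|\psi_j\|_\F\leq\eps2^{-j-1}$. The sum of upper gradients of the $\psi_j$ is an upper gradient of $\psi\coloneqq\sup_j\psi_j$, so $\|\psi\|_\F\leq\eps$.

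If $x\notin K$, by Step 3 there is a first $j\geq1$ with $\delta_{A_j}(x)\geq r_j/2$. Then $\psi_{j-1}(x)=1$, and so $\psi(x)=1$.
\end{proof}

\subsection{Bibliographical notes}
The use of Lusin sets with summable errors is modelled on \cite[Lemma 3.21]{AILP} and \cite{EB}. In those works compactness comes from the Arzel\`a--Ascoli theorem, which would take us outside $\F_\sigma$. Distance functions are used to prove tightness of capacities in \cite{RS}. For the system of all curves, quasicontinuity is due to \cite{EP}.

\subsection{List of symbols}
\begin{tabular}{p{3.3cm}p{10.5cm}}
$\nn$, $\|\cdot\|_p$ & the auxiliary finite measure and its $L^p$-norm\\
$\A(\F)$, $\|\cdot\|_\F$ & bounded Sobolev functions along $\F$ and their seminorm
\end{tabular}

\section{Approximation by duality}\label{sec:duality}
Take a dense sequence $(x_i)_{i\geq1}$ in $\X$ and put $\phi_i=\min\{1,\sfd(\cdot,x_i)\}$. Let $\phi_0\colon\X\to[0,1]$ be one more Lipschitz function, to be chosen later. The map $(\phi_i)_{i\geq0}$ embeds $\X$ in the Hilbert cube. Let $\widehat\X$ be the closure of the image. It is a compact metrisable space containing $\X$ as a Borel subset.

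The polynomials in the $\phi_i$ form a dense subalgebra $\mathcal P$ of $C(\widehat\X)$, whose elements are Lipschitz on $\X$. We write $\mathcal M(\widehat\X)=C(\widehat\X)^*$ for the finite signed Borel measures.

\subsection{Limits of measures of bounded energy}
\begin{lemma}\label{lem:limit}
Let $\F$ be a system and let $v\in\A(\F)$ be $\F$-quasicontinuous. Let $\mu_k\in\mathcal M(\widehat\X)$ be concentrated on $\X$ and converge weakly$^*$ to $\mu$. Suppose that for some $C>0$
\[
|\mu_k|(\X)\leq C,\qquad\Big|\int z\,\d\mu_k\Big|\leq C\|z\|_\F\quad\text{for all }k\text{ and all }z\in\A(\F).
\]
Then $\mu$ is concentrated on $\X$, and $\int v\,\d\mu_k\to\int v\,\d\mu$.
\end{lemma}
\begin{proof}
We may assume $|v|\leq1$. Fix a free ultrafilter $\mathcal U$ and put $T(z)=\lim_{\mathcal U}\int z\,\d\mu_k$ for $z\in\A(\F)$. As $\mathcal U$ is arbitrary, the convergence follows once we show $T(v)=\int v\,\d\mu$. Let $M\leq C$ be the norm of $T$ with respect to the supremum norm, and fix $\eps\in(0,1)$.

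Choose $z_0\in\A(\F)$ with $|z_0|\leq1$ and $T(z_0)\geq M-\eps$. Take $K$ and $\psi$ as in the definition of quasicontinuity of $v$. By Lemma \ref{lem:calculus} and dominated convergence, $\|z_0\psi\|_\F\to0$ as $\|\psi\|_\F\to0$. So we can arrange that $|T(z_0\psi)|\leq\eps$. The function $z_1=z_0(1-\psi)$ then vanishes outside $K$ and satisfies $T(z_1)\geq M-2\eps$.

If $z\in\A(\F)$ vanishes on $K$ and $|z|\leq1$, then $|z_1\pm z|\leq1$. Hence $|T(z)|\leq2\eps$. Writing a general $z$ as its truncation at height $\sup_K|z|$ plus a remainder, we obtain
\begin{equation}\label{eq:tight}
|T(z)|\leq C\sup_K|z|+2\eps\sup_\X|z|\quad\text{for all }z\in\A(\F).
\end{equation}
On $\mathcal P$, the functional $T$ is integration against $\mu$. By density, \eqref{eq:tight} holds for $\mu$ on $C(\widehat\X)$, so $|\mu|(\widehat\X\setminus K)\leq2\eps$. Since $\eps$ is arbitrary, $\mu$ is concentrated on $\X$.

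Finally, by Tietze's theorem and density, there is $\phi\in\mathcal P$ with $|\phi|\leq2$ and $|\phi-v|\leq\eps$ on $K$. Both $|T(v-\phi)|$ and $|\int(v-\phi)\,\d\mu|$ are at most $(C+6)\eps$. As $T(\phi)=\int\phi\,\d\mu$, the claim follows.
\end{proof}

\subsection{The approximation theorem}
\begin{definition}[Saturated collection]
Let $\mathfrak F$ be a non-empty collection of systems, each containing $\F_\Omega$. We call it \textbf{saturated} if for every sequence $(\F_k)\subseteq\mathfrak F$ there are systems $\F$ and $\F'$ such that
\[
\textstyle\bigcup_k\F_k\subseteq\F\subseteq\F'\in\mathfrak F
\]
and every element of $\A(\F')$ is $\F$-quasicontinuous.
\end{definition}

Let $\mathfrak F_\sigma$ be the collection of Souslin systems $\F$ with $\F_\Omega\subseteq\F\subseteq\F_\sigma$. It is closed under countable unions. It is saturated by Lemma \ref{lem:souslin} and Theorem \ref{thm:qc}: take $\F=\bigcup_k\F_k$ and $\F'=\F^+$.

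\begin{theorem}[Approximation]\label{thm:approx}
Let $\mathfrak F$ be saturated. Let $F_1,F_2\subseteq\X$ be closed sets such that one of them is empty or their distance is positive. Let $u\in L^\infty(\nn)$. Suppose that, for every $\F\in\mathfrak F$, the class $u$ has a representative in $\A(\F)$ that equals $0$ on $F_1$ and $1$ on $F_2$.

Then for every $\eps>0$ and every representative $\bar u\in\A(\F_\Omega)$ of $u$, there is $w\in C(\X)$ with
\[
\|w-\bar u\|_{N^{1,p}(\Omega)}\leq\eps,\qquad w<\eps\text{ on }F_1,\qquad w>1-\eps\text{ on }F_2.
\]
\end{theorem}
\begin{proof}
If both sets are non-empty, take $\phi_0=\min\{1,\sfd(\cdot,F_1)\}$. Otherwise take $\phi_0=0$. The closures $\widehat F_1,\widehat F_2$ in $\widehat\X$ are then disjoint, and $\widehat F_i\cap\X=F_i$. We work in $\mathcal M(\widehat\X)\times L^q(\nn)\times\R$, which is the dual of the separable Banach space $C(\widehat\X)\times L^p(\nn)\times\R$.

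\smallskip\noindent{\bf Step 1: a closed cone.} Let $\mathcal C$ be the set of triples $(\mu,g,t)$ such that $\mu$ is concentrated on $\X$, $g\geq0$, and some $\F\in\mathfrak F$ has the following two properties:
\begin{itemize}
\item[a)] $\int v\,\d\mu\leq\int(|v|+\rho)g\,\d\nn$ whenever $v\in\A(\F)$ and $\rho\in\mathcal L^p_+(\nn)$ is an upper gradient of $v$ along $\F$;
\item[b)] $\int v\,\d\mu=t$ whenever $v\in\A(\F)$ is a representative of $u$.
\end{itemize}
Both properties persist when $\F$ is enlarged. Any two members of $\mathfrak F$ lie in a third, so $\mathcal C$ is a convex cone.

Let $(\mu_k,g_k,t_k)\in\mathcal C$, with systems $\F_k$, converge weakly$^*$ to $(\mu,g,t)$. The sequence is bounded in norm. Take $\F\subseteq\F'$ as in the definition of saturation. By a), we have $|\int z\,\d\mu_k|\leq\|g_k\|_{L^q(\nn)}\|z\|_\F$ for all $z\in\A(\F)$. Lemma \ref{lem:limit} shows that $\mu$ is concentrated on $\X$ and that $\int v\,\d\mu_k\to\int v\,\d\mu$ for every $v\in\A(\F')$. So a) and b) hold for $(\mu,g,t)$ with the system $\F'$. By the Krein--\v Smulian theorem, $\mathcal C$ is weakly$^*$ closed.

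\smallskip\noindent{\bf Step 2: separation.} The set
\[
\mathcal D\coloneqq\Big\{\big(\nu_2-\nu_1,\,g,\,\nu_2(\widehat\X)-\eps\big)\;\Big|\;\nu_i\geq0\text{ concentrated on }\widehat F_i,\ \ \nu_1(\widehat\X)+\nu_2(\widehat\X)+\|g\|_{L^q(\nn)}\leq1\Big\}
\]
is convex and weakly$^*$ compact. It does not meet $\mathcal C$. Indeed, for a common element, $\nu_2-\nu_1$ would be concentrated on $\X$. Each $\nu_i$ would then be concentrated on $F_i$. Property b), applied to the representative given by the hypothesis, would force $t=\nu_2(\widehat\X)$.

By the Hahn--Banach theorem there is $(w,G,s)\in C(\widehat\X)\times L^p(\nn)\times\R$ such that the functional
\[
(\mu,g,t)\mapsto\int w\,\d\mu-\int Gg\,\d\nn+st
\]
is non-positive on $\mathcal C$ and positive on $\mathcal D$. Since $(0,0,-\eps)\in\mathcal D$, we have $s<0$, and we normalise $s=-1$. Testing on $\mathcal D$ with a Dirac mass for $\nu_1$, then for $\nu_2$, and then with $g$ alone, we get
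\begin{equation}\label{eq:sep1}
w<\eps\text{ on }F_1,\qquad w>1-\eps\text{ on }F_2,\qquad\|G\|_p\leq\eps.
\end{equation}
If $(\mu,g)$ satisfies a) and $\mu\ll\nn$, then $(\mu,g,\int u\,\d\mu)\in\mathcal C$. For such pairs we obtain
\begin{equation}\label{eq:sep2}
\int(w-u)\,\d\mu\leq\int Gg\,\d\nn.
\end{equation}

\smallskip\noindent{\bf Step 3: $G$ controls $w-\bar u$.} Take $\mu=h\nn$ and $g=|h|$ in \eqref{eq:sep2}, with $h\in L^q(\nn)$. This gives $|w-u|\leq G$ a.e. In particular we can choose $G$ Borel and non-negative.

Let $C_j=\{\sfd(\cdot,E)\geq1/j\}$, which is a complete subset of $\Omega$. Let $\pi$ be a $q$-test plan on $(C_j,\sfd,\nn|_{C_j})$. It is concentrated on $\F_\Omega$. Hence $\mu=({\rm e}_1)_\#\pi-({\rm e}_0)_\#\pi$ and $g=\Bary(\pi)$ satisfy a), and $\mu\ll\nn$. By \eqref{eq:sep2} and Theorem \ref{thm:AILP}, the class of $w-u$ on $C_j$ has a representative $z$ with weak upper gradient $G$.

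Consider $p$-a.e.\ non-constant curve in $C_j$, parametrised by arc length. Along it $z$, $w$ and $\bar u$ are continuous, and $z=w-\bar u$ almost everywhere, hence everywhere. Every curve in $\Omega$ lies in some $C_j$. So $G$ is a weak upper gradient of $w-\bar u$ along $\F_\Omega$. Together with \eqref{eq:sep1}, this shows that the Sobolev norm of $w-\bar u$ on $\Omega$, computed with $\nn$, is at most $2\eps$.

\smallskip\noindent{\bf Step 4: return to $\mm$.} The functions $\chi_j=(1-|\sfd(\cdot,x_0)-j|)^+$, $j\geq0$, form a locally finite Lipschitz partition of unity with bounded supports. On each support, $\nn$ and $\mm|_\Omega$ are comparable. Steps 1--3, with a smaller value of $\eps$, thus give $w_j\in C(\X)$ with $w_j<\eps$ on $F_1$, $w_j>1-\eps$ on $F_2$, and $\|\chi_j(w_j-\bar u)\|_{N^{1,p}(\Omega)}\leq\eps2^{-j-1}$. The function $\sum_j\chi_jw_j$ has the required properties.
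\end{proof}

\subsection{Bibliographical notes}
Step 2 takes the place of the min-max argument of \cite[Proposition 3.20]{AILP}; see also \cite{ADS}. Keeping $g$ as a coordinate makes the separating object $G$ a function rather than a measure, which is what allows $p=1$. Lemma \ref{lem:limit} adapts the classical principle that a measure in the dual of a Sobolev space does not charge sets of zero capacity \cite{GR,BrB}.

\subsection{List of symbols}
\begin{tabular}{p{3.3cm}p{10.5cm}}
$\widehat\X$, $\mathcal M(\widehat\X)$ & a compactification of $\X$ and the signed measures on it\\
$\mathfrak F_\sigma$ & Souslin systems between $\F_\Omega$ and $\F_\sigma$
\end{tabular}

\section{The closure of the continuous functions}\label{sec:density}
\subsection{Proof of the main identity}
\begin{theorem}\label{thm:closure}
Let $(\X,\sfd,\mm)$ be a metric measure space, let $\Omega\subseteq\X$ be open and let $p\in[1,\infty)$. Then
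\[
H^{1,p}_c(\Omega)=N^{1,p}_\sigma(\Omega).
\]
\end{theorem}
\begin{proof}
{\bf Step 1.} $H^{1,p}_c(\Omega)\subseteq N^{1,p}_\sigma(\Omega)$. Write $u\in H^{1,p}_c(\Omega)$ as $u=\sum_kz_k$, with $z_k\in C(\X)$ and $\sum_k\|z_k\|_{N^{1,p}(\Omega)}<\infty$. Choose upper gradients $\rho_k$ of $z_k$ along $\F_\Omega$ such that $h=\1_\Omega\sum_k(|z_k|+\rho_k)\in\mathcal L^p_+(\mm)$. By Lemma \ref{lem:cont} they are upper gradients along $\F_\sigma$.

Put $\bar u=\sum_kz_k$ where the series converges absolutely, and $\bar u=0$ elsewhere. By \eqref{eq:fuglede}, the series converges absolutely at every point of a non-constant $\gamma\in\F_\sigma$ with $\int_\gamma h\,\d s<\infty$. Therefore $h$ is an upper gradient of $\bar u$ along $\F_\sigma$.

\smallskip\noindent{\bf Step 2.} $N^{1,p}_\sigma(\Omega)\subseteq H^{1,p}_c(\Omega)$. Let $u$ be represented by $\bar u\colon\X\to\R$, with upper gradient $\rho\in\mathcal L^p_+(\mm)$ along $\F_\sigma$. By truncation we may assume $|\bar u|\leq M$. Let $A\subseteq\Omega$ be a Borel set of full measure in $\Omega$ on which $\bar u$ is Borel. For $\F\in\mathfrak F_\sigma$ define
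\begin{equation}\label{eq:rep}
v(x)\coloneqq\min\Big\{M,\inf_{y\in A}\big(\bar u(y)+\delta_{\F,\rho}(x,y)\big)\Big\}.
\end{equation}
Then $v\in\A(\F)$ by Lemma \ref{lem:souslin}. Since $|\bar u(x)-\bar u(y)|\leq\delta_{\F,\rho}(x,y)$, we have $v=\bar u$ on $A$. Now apply Theorem \ref{thm:approx} with $\mathfrak F=\mathfrak F_\sigma$ and $F_1=F_2=\varnothing$.
\end{proof}

\begin{remark}{\rm
One cannot replace `countably many' by `finitely many'. Let $\Omega$ be $(-1,1)$ with the points $0$ and $\pm1/k$, $k\geq2$, removed. The function $\1_{(0,\infty)}$ is constant on every curve meeting $E$ in a finite set. It does not belong to $H^{1,p}_c(\Omega)=W^{1,p}(-1,1)$.
}\end{remark}

\subsection{The density problem}
An \textbf{end-curve} is a curve $\alpha$ with $\alpha([0,1))\subseteq\Omega$ and $\alpha_1\in\partial\Omega$. A \textbf{crossing} is a pair $(\alpha,\beta)$ of end-curves with $\alpha_1=\beta_1$. We regard it as the curve that follows $\alpha$ and then $\beta$ backwards. A function $z$ on $\Omega$ has \textbf{no jump} on the crossing if $z(\alpha_t)$ and $z(\beta_t)$ have the same finite limit as $t\to1$.

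\begin{definition}[Two-sided open set]
We say that $\Omega$ is \textbf{$p$-two-sided} if there are open sets $U_1,U_2\subseteq\Omega$ such that
\[
\Mod_p\big(\Gamma(U_1,U_2)\cap\F_\Omega\big)<\infty,
\]
while the crossings $(\alpha,\beta)$ with $\alpha([0,1))\subseteq U_1$ and $\beta([0,1))\subseteq U_2$ have positive $p$-modulus.
\end{definition}

\begin{theorem}\label{thm:density}
Let $(\X,\sfd,\mm)$ be a metric measure space, let $\Omega\subseteq\X$ be open and let $p\in[1,\infty)$. The following are equivalent:
\begin{itemize}
\item[\rm i)] $H^{1,p}_c(\Omega)=N^{1,p}(\Omega)$;
\item[\rm ii)] each $z\in N^{1,p}(\Omega)$ has no jump on $p$-a.e.\ crossing;
\item[\rm iii)] $\Omega$ is not $p$-two-sided.
\end{itemize}
\end{theorem}
\begin{proof}
Fuglede's argument, applied to the two halves of a crossing, gives the following fact:
\begin{equation}\label{eq:closed}
\textit{the functions with no jump on $p$-a.e.\ crossing form a closed subspace of $N^{1,p}(\Omega)$.}
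\end{equation}
In particular the property does not depend on the representative.

\smallskip\noindent i) $\Rightarrow$ ii). Elements of $C(\X)$ have no jumps. Apply \eqref{eq:closed}.

\smallskip\noindent ii) $\Rightarrow$ iii). Let $\rho\in\mathcal L^p_+(\mm)$ be admissible for $\Gamma(U_1,U_2)\cap\F_\Omega$. Put $z=\min\{1,\delta_{U_1}\}$, where $\delta=\delta_{\F_\Omega,\rho}$. Then $z=0$ on $U_1$ and $z=1$ on $U_2$, so $z$ jumps on every crossing from $U_1$ to $U_2$. Its products with boundedly supported Lipschitz functions lie in $N^{1,p}(\Omega)$. By ii), these crossings have zero modulus.

\smallskip\noindent iii) $\Rightarrow$ ii). Suppose first that $z$ is continuous on $\Omega$, with upper gradient $\rho\in\mathcal L^p_+(\mm)$. For rational $a<b$, let $U_1=\{z<a\}$ and $U_2=\{z>b\}$. The function $\rho/(b-a)$ is admissible for $\Gamma(U_1,U_2)\cap\F_\Omega$. By iii), the crossings from $U_1$ to $U_2$ have zero modulus. Consider a crossing on which $\rho$ has finite integral and $z$ jumps. Up to reversal, it has a subcurve in one of these countably many families. So $z$ has no jump on $p$-a.e.\ crossing.

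By \eqref{eq:closed}, it remains to see that functions continuous on $\Omega$ are dense in $N^{1,p}(\Omega)$. Take a locally finite Lipschitz partition of unity $(\chi_j)$ on $\Omega$, with bounded supports at positive distance from $E$. Take Lipschitz functions $\theta_j$ whose supports are also bounded and at positive distance from $E$, with $\theta_j=1$ on ${\rm spt}(\chi_j)$. For $z\in N^{1,p}(\Omega)$, the extension of $\theta_jz$ by zero lies in $N^{1,p}(\X)$. So Theorem \ref{thm:closure} approximates it by some $w_j\in C(\X)$. The function $\sum_j\chi_jw_j$ is continuous on $\Omega$. Its difference from $z$ is $\sum_j\chi_j(w_j-\theta_jz)$, which can be made arbitrarily small.

\smallskip\noindent ii) $\Rightarrow$ i). Let $z\in\A(\F_\Omega)$. Apply ii) to the products of $z$ with boundedly supported Lipschitz functions. We obtain $h\in\mathcal L^p_+(\nn)$ that is an upper gradient of $z$ along $\F_\Omega$ and has infinite integral on every crossing where $z$ jumps.

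Let $Z$ be the Souslin set of final points of end-curves $\alpha$ with $\int_\alpha h\,\d s<\infty$. For $x\in Z$ put $\tilde z(x)=\lim_{t\to1}z(\alpha_t)$, where $\alpha$ is such an end-curve ending at $x$. By the choice of $h$, the limit exists and does not depend on $\alpha$. Put $\tilde z=z$ outside $Z$. Selecting $\alpha$ by the Jankov--von Neumann theorem shows that $\tilde z$ is universally measurable.

A non-constant curve of $\F_\Omega^+$ either lies in $\Omega$ or is, up to reversal, an end-curve. So if $\rho$ is an upper gradient of $z$ along $\F_\Omega$ and $\eps>0$, then $\rho+\eps h$ is an upper gradient of $\tilde z$ along $\F_\Omega^+$. Hence
\[
\tilde z\in\A(\F^+_\Omega),\qquad\tilde z=z\text{ on }\Omega,\qquad\|\tilde z\|_{\F_\Omega^+}=\|z\|_{\F_\Omega}.
\]
Moreover, $0\leq z\leq1$ implies $0\leq\tilde z\leq1$, and $\tilde z=1$ on every open subset of $\X$ on which $z=1$.

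Now apply Theorem \ref{thm:qc} to $\F_\Omega$ and replace $\psi$ by $\tilde\psi$. This shows that every element of $\A(\F_\Omega^+)$ is $\F_\Omega^+$-quasicontinuous. So the one-element collection $\{\F_\Omega^+\}$ is saturated. A bounded $u\in N^{1,p}(\Omega)$ has a representative in $\A(\F_\Omega)$, given by \eqref{eq:rep}. It therefore has one in $\A(\F_\Omega^+)$. Theorem \ref{thm:approx} gives $u\in H^{1,p}_c(\Omega)$, and bounded functions are dense.
\end{proof}

\subsection{Simply connected planar domains}
Let $\varphi\colon\D\to\Omega$ be a conformal map onto a bounded domain in the plane. We use three classical facts \cite{Po}.
\begin{itemize}
\item[(P1)] For an end-curve $\alpha$, the point $\varphi^{-1}(\alpha_t)$ converges as $t\to1$ to some $\zeta(\alpha)\in\partial\D$. The radial limit of $\varphi$ at $\zeta(\alpha)$ is $\alpha_1$.
\item[(P2)] For every $c>0$ there is $c'>0$ such that $\varphi$ maps curves of diameter at least $c$ to curves of diameter at least $c'$ (Koebe).
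\item[(P3)] For each $\zeta\in\partial\D$ there are radii $r_k\to0$ for which the length of $\varphi(\D\cap\partial B_{r_k}(\zeta))$ tends to zero (Wolff).
\end{itemize}
We also use the theorem of Koskela and Zhang \cite{KZ}: $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$ for every $p\in[1,\infty)$. Call a crossing $(\alpha,\beta)$ \textbf{essential} if $\zeta(\alpha)\neq\zeta(\beta)$.

\begin{theorem}\label{thm:planar}
Let $\Omega=\varphi(\D)$ be a bounded simply connected planar domain and let $p\in[1,\infty)$. Then $C(\overline\Omega)\cap W^{1,p}(\Omega)$ is dense in $W^{1,p}(\Omega)$ if and only if the essential crossings have zero $p$-modulus.

For $p=2$, this holds if and only if there is $N\subseteq\partial\D$ of zero outer logarithmic capacity such that the radial limits of $\varphi$ exist and are pairwise distinct on $\partial\D\setminus N$.
\end{theorem}
\begin{proof}
{\bf Step 1.} Assume density. Let $B_1,B_2$ be discs with rational centres and radii and disjoint closures, and put $U_i=\varphi(B_i\cap\D)$. By (P2), a constant function on $\Omega$ is admissible for $\Gamma(U_1,U_2)\cap\F_\Omega$, so this family has finite modulus. By Theorem \ref{thm:density}, the crossings from $U_1$ to $U_2$ have zero modulus. Every essential crossing has a subcurve in one of these countably many families.

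\smallskip\noindent{\bf Step 2.} Assume that the essential crossings have zero modulus, and let $z\in W^{1,\infty}(\Omega)$. Suppose that $\zeta(\alpha)=\zeta(\beta)$. For large $k$, the crosscuts in (P3) join a point $\alpha_{s_k}$ to a point $\beta_{t_k}$, and $s_k,t_k\to1$. Their lengths tend to zero, so $z$ has no jump on $(\alpha,\beta)$. By \cite{KZ} and \eqref{eq:closed}, condition ii) of Theorem \ref{thm:density} holds.

\smallskip\noindent{\bf Step 3.} Let $p=2$. In the plane, the sets of zero outer logarithmic capacity are those of zero $W^{1,2}$-capacity. They include the set where the order-one Riesz potential of a compactly supported non-negative $L^2$ function is infinite \cite{AH}. The relation $k=(h\circ\varphi)|\varphi'|$ is an isometry between $h\in L^2(\Omega)$ and $k\in L^2(\D)$ that preserves line integrals.

Suppose that $N$ exists. Choose functions $f_j$ equal to $1$ on a neighbourhood of $N$, with upper gradients $\rho_j$, such that $k=\sum_j(|f_j|+\rho_j)\in L^2(\R^2)$. By Fuglede's argument, $k$ has infinite integral along every locally rectifiable path in $\D$ tending to a point of $N$. By (P1), every essential crossing has $\zeta(\alpha)\in N$ or $\zeta(\beta)\in N$. The corresponding $h$ thus has infinite integral on all essential crossings.

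Conversely, suppose that $h\in L^2(\Omega)$, $h\geq1$, has infinite integral on all essential crossings. Let $k$ correspond to $h$. The set
\[
N=\Big\{\zeta\in\partial\D\;\Big|\;\int_\D\frac{k(y)}{|y-\zeta|}\,\d y=\infty\Big\}
\]
has zero capacity. For $\zeta\in\partial\D\setminus N$, polar coordinates give a segment in $\D$ ending at $\zeta$ on which $k$ has finite integral. Its image defines an end-curve $\alpha$ with $\zeta(\alpha)=\zeta$ and $\int_\alpha h\,\d s<\infty$. So the radial limit at $\zeta$ exists. If two points outside $N$ had the same radial limit, we would get an essential crossing on which $h$ has finite integral.
\end{proof}

\subsection{Bibliographical notes}
The interior approximation used in iii) $\Rightarrow$ ii) is the density theorem of \cite{EP}. We rederived it from Theorem \ref{thm:closure} because our measure need not have full support.

By (P2), if there is an essential crossing at $x$, then for all small $r$ the set $\Omega\cap B_r(x)$ has two components with $x$ in their closure. So continuous functions are dense on every bounded simply connected domain without such two-sided points. The example in \cite{Bi} shows that this is false for smooth functions.

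\subsection{List of symbols}
\begin{tabular}{p{3.3cm}p{10.5cm}}
$(\alpha,\beta)$ & a crossing, made of two end-curves\\
$\zeta(\alpha)$ & the point of $\partial\D$ determined by an end-curve
\end{tabular}

\section{Removable sets}\label{sec:removable}
\subsection{Modulus and continuous capacity}
Let $F_1,F_2\subseteq\X$ be disjoint closed sets, and let $\rho\in\mathcal L^p_+(\mm)$ be admissible for $\Gamma(F_1,F_2)\cap\F_\sigma$. For $\F\in\mathfrak F_\sigma$ put $u_\F=\min\{1,\delta_{F_1}\}$, where $\delta=\delta_{\F,\rho}$. Then $u_\F\in\A(\F)$ has upper gradient $\rho$, vanishes on $F_1$ and equals $1$ on $F_2$. It decreases as $\F$ increases.

Since $\mathfrak F_\sigma$ is closed under countable unions, some $\F_*\in\mathfrak F_\sigma$ minimises $\int u_\F\,\d\nn$. For every $\F\in\mathfrak F_\sigma$ we then have $u_{\F\cup\F_*}=u_{\F_*}$ a.e.\ on $\Omega$. Thus, writing $\bar u=u_{\F_*}$,
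\begin{equation}\label{eq:potential}
\textit{$\bar u$ has a representative in each $\A(\F)$, $\F\in\mathfrak F_\sigma$, equal to $0$ on $F_1$ and $1$ on $F_2$.}
\end{equation}

\begin{theorem}\label{thm:capacity}
Let $p\in[1,\infty)$ and let $F_1,F_2\subseteq\X$ be non-empty closed sets at positive distance. Then
\[
\Mod_p\big(\Gamma(F_1,F_2)\cap\F_\sigma\big)=\inf\int_\Omega\eta^p\,\d\mm.
\]
The infimum is over the upper gradients $\eta$ along $\F_\Omega$ of functions $w\in C(\X)$ with $w=0$ on $F_1$ and $w=1$ on $F_2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cont}, each such $\eta\1_\Omega$ is admissible. This proves $\leq$. For the converse, let $\rho$ and $\bar u$ be as above, and let $\eps\in(0,1/2)$. By \eqref{eq:potential}, Theorem \ref{thm:approx} applies and gives $w\in C(\X)$. The truncation of $(w-\eps)/(1-2\eps)$ to $[0,1]$ is a competitor. It has an upper gradient of norm at most $(\|\rho\|_{L^p(\mm)}+2\eps)/(1-2\eps)$.
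\end{proof}

\subsection{Characterisation of removability}
\begin{definition}
A closed set $E\subseteq\X$ with $\mm(E)=0$ is \textbf{$p$-removable} if every $w\in C(\X)$ with $w|_{\X\setminus E}\in N^{1,p}(\X\setminus E)$ belongs to $N^{1,p}(\X)$.
\end{definition}

\begin{theorem}\label{thm:removable}
Let $(\X,\sfd,\mm)$ be a metric measure space and let $E\subseteq\X$ be closed, with $\mm(E)=0$. For $p\in(1,\infty)$, the set $E$ is $p$-removable if and only if
\begin{equation}\label{eq:cned}
\Mod_p\big(\Gamma(F_1,F_2)\big)=\Mod_p\big(\Gamma(F_1,F_2)\cap\F_\sigma\big)\quad\text{for all disjoint closed }F_1,F_2\subseteq\X.
\end{equation}
The set $E$ is $1$-removable if and only if \eqref{eq:cned} holds with $p=1$ for every measure $\vartheta\mm$, where $\vartheta$ is a Borel function bounded between positive constants.
\end{theorem}
\begin{proof}
{\bf Step 1: necessity.} Let $p\in[1,\infty)$. Removability is unaffected by the weights $\vartheta$, so it suffices to consider $\mm$.

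We start with an observation. Let $f\in C(\X)$ be $p$-integrable on bounded sets, with upper gradient $\eta\in\mathcal L^p_+(\mm)$ along $\F_\Omega$. By removability, $\chi f\in N^{1,p}(\X)$ for every boundedly supported Lipschitz $\chi$. As in Step 3 of Theorem \ref{thm:approx}, the continuous function $\chi f$ is itself a Newtonian representative. Minimal weak upper gradients are local and $\mm(E)=0$. Hence $\eta$ is a weak upper gradient of $f$ along all curves.

Let $\rho\in\mathcal L^p_+(\mm)$ be admissible for $\Gamma(F_1,F_2)\cap\F_\sigma$, and let $\bar u$ be as in \eqref{eq:potential}. Apply Theorem \ref{thm:approx} to the pairs $(F_1,\varnothing)$ and $(\varnothing,F_2)$. We get $w_k,w_k'\in C(\X)$, both within $2^{-k}$ of $\bar u$ in $N^{1,p}(\Omega)$, with $w_k<2^{-k}$ on $F_1$ and $w'_k>1-2^{-k}$ on $F_2$.

By the observation, $w_k$ has an upper gradient $\rho+\eta_k$ along all curves, with $\sum_k\|\eta_k\|_{L^p(\mm)}<\infty$. Likewise, $\sum_k\|w'_k-w_k\|_{N^{1,p}(\X)}<\infty$. For $\gamma\in\Gamma(F_1,F_2)$,
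\[
1-2^{1-k}\leq w_k'(\gamma_1)-w_k(\gamma_0)\leq\int_\gamma\rho\,\d s+\int_\gamma\eta_k\,\d s+|(w'_k-w_k)(\gamma_1)|.
\]
By Fuglede's argument, the last two terms tend to zero for $p$-a.e.\ $\gamma$. So $\rho$ is admissible for $\Gamma(F_1,F_2)$ up to a family of zero modulus. This proves \eqref{eq:cned}.

\smallskip\noindent{\bf Step 2: sufficiency.} Let $w\in C(\X)\cap N^{1,p}(\Omega)$. By Lemma \ref{lem:cont}, it has an upper gradient $\rho\in\mathcal L^p_+(\mm)$ along $\F_\sigma$. For $\tau>0$ and $i\in\mathbb Z$ put
\[
\Gamma_i=\Gamma\big(\{w\leq i\tau\},\{w\geq(i+1)\tau\}\big),\qquad O_i=\{i\tau<w<(i+1)\tau\}.
\]
Each curve of $\Gamma_i$ has a subcurve in $\Gamma_i$ that lies in $O_i$ except for its endpoints. So admissibility survives multiplication by $\1_{O_i}$. In particular, $\tau^{-1}\rho\1_{O_i}$ is admissible for $\Gamma_i\cap\F_\sigma$.

By \eqref{eq:cned} there is $\rho_i$, admissible for $\Gamma_i$ and zero outside $O_i$, with $\tau^p\int\rho_i^p\,\d\mm\leq\int_{O_i}\rho^p\,\d\mm+\tau2^{-|i|}$. The function $G_\tau=\tau\sum_i\rho_i$ satisfies
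\begin{equation}\label{eq:Gtau}
\int G_\tau^p\,\d\mm\leq\int\rho^p\,\d\mm+3\tau,\qquad|w(\gamma_1)-w(\gamma_0)|\leq\int_\gamma G_\tau\,\d s+2\tau\quad\text{for every curve }\gamma.
\end{equation}
If $p>1$, let $G$ be a weak limit point of $G_\tau$ in $L^p(\mm)$ as $\tau\to0$. Integrating \eqref{eq:Gtau} against test plans shows that $(w,G)$ satisfies the hypothesis of Theorem \ref{thm:AILP}. Hence $w\in N^{1,p}(\X)$.

If $p=1$, fix an $\infty$-test plan $\pi$ and construct $G_\tau$ for the weight $\vartheta=\Bary(\pi)+\tau$. Then
\[
\int|w(\gamma_1)-w(\gamma_0)|\,\d\pi\leq\int\rho\,(\Bary(\pi)+\tau)\,\d\mm+5\tau.
\]
Letting $\tau\to0$, we see that Theorem \ref{thm:AILP} applies with $G=\rho$.
\end{proof}

\subsection{Approximation by smooth functions}
The two characterisations together account for every failure of smooth approximation on a Euclidean open set.

\begin{corollary}
Let $\Omega\subseteq\R^n$ be open and $p\in(1,\infty)$. The restrictions of functions in $C_c^\infty(\R^n)$ are dense in $W^{1,p}(\Omega)$ if and only if both of the following hold:
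\begin{itemize}
\item[\rm i)] $\Omega$ is not $p$-two-sided;
\item[\rm ii)] $E=\partial\Omega$ satisfies \eqref{eq:cned} in the space $\X=\overline\Omega$, endowed with the Euclidean distance and the Lebesgue measure restricted to $\Omega$.
\end{itemize}
\end{corollary}
\begin{proof}
Restriction identifies $N^{1,p}(\X)$ with a closed subspace of $W^{1,p}(\Omega)$ that contains the restrictions of $C_c^\infty(\R^n)$. Boundedly supported Lipschitz functions are dense in energy in $N^{1,p}(\X)$ \cite{AGS,EB}. By reflexivity of $W^{1,p}(\Omega)$, they are dense in norm. After extension and mollification, we see that $N^{1,p}(\X)$ is the closure of the restrictions of $C^\infty_c(\R^n)$. Consequently
\[
N^{1,p}(\X)\subseteq H^{1,p}_c(\Omega)\subseteq W^{1,p}(\Omega).
\]
By Theorem \ref{thm:removable}, the first inclusion is an equality exactly when ii) holds. By Theorem \ref{thm:density}, the second is an equality exactly when i) holds.
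\end{proof}

\subsection{Bibliographical notes}
In $\R^n$, compact sets of positive measure are not removable \cite{N19}, so the hypothesis $\mm(E)=0$ is no restriction there. For $p=n$, condition \eqref{eq:cned} implies the CNED property, which in turn implies removability by \cite[Theorem 1.4]{N24b}. We thus recover the characterisation in \cite{N26}.

Without the continuity requirement, the corresponding theorems involve the curves that avoid $E$, and are due to Ahlfors--Beurling \cite{AB} and Vodop'yanov--Gol'dshtein \cite{VG}. For $E=\varnothing$, Theorem \ref{thm:capacity} is the equality of capacity and modulus; see \cite{Zi,EP}. The slicing by level sets in Step 2 of Theorem \ref{thm:removable} is a known device, used for instance by Williams \cite{Wi}.

\begin{thebibliography}{99}\small
\bibitem{AH} D.~R. Adams, L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.
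\bibitem{AB} L. Ahlfors, A. Beurling, Conformal invariants and function-theoretic null-sets, \emph{Acta Math.} 83 (1950).
\bibitem{ADS} L. Ambrosio, S. Di Marino, G. Savar\'e, On the duality between $p$-modulus and probability measures, \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces, \emph{Rev. Mat. Iberoam.} 29 (2013).
\bibitem{AILP} L. Ambrosio, T. Ikonen, D. Lu\v ci\'c, E. Pasqualetto, Metric Sobolev spaces I: equivalence of definitions, \emph{Milan J. Math.} 92 (2024).
\bibitem{AW} W. Arendt, M. Warma, The Laplacian with Robin boundary conditions on arbitrary domains, \emph{Potential Anal.} 19 (2003).
\bibitem{Bi} C.~J. Bishop, A counterexample concerning smooth approximation, \emph{Proc. Amer. Math. Soc.} 124 (1996).
\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS, 2011.
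\bibitem{BrB} H. Brezis, F. Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} 4 (1979).
\bibitem{Co} J.~B. Conway, \emph{A course in functional analysis}, 2nd ed., Springer, 1990.
\bibitem{EB} S. Eriksson-Bique, Density of Lipschitz functions in energy, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{EP} S. Eriksson-Bique, P. Poggi-Corradini, Density of continuous functions in Sobolev spaces with applications to capacity, \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GR} M. Grun-Rehomme, Caract\'erisation du sous-diff\'erentiel d'int\'egrandes convexes dans les espaces de Sobolev, \emph{J. Math. Pures Appl.} 56 (1977).
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge Univ. Press, 2015.
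\bibitem{Jo} P.~W. Jones, On removable sets for Sobolev spaces in the plane, in \emph{Essays on Fourier analysis in honor of Elias M. Stein}, Princeton Univ. Press, 1995.
\bibitem{JS} P.~W. Jones, S.~K. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, \emph{Ark. Mat.} 38 (2000).
\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KZ} P. Koskela, Y.~R.-Y. Zhang, A density problem for Sobolev spaces on planar domains, \emph{Arch. Ration. Mech. Anal.} 222 (2016).
\bibitem{Le} J.~L. Lewis, Approximation of Sobolev functions in Jordan domains, \emph{Ark. Mat.} 25 (1987).
\bibitem{Ma} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.
\bibitem{N19} D. Ntalampekos, Non-removability of the Sierpi\'nski gasket, \emph{Invent. Math.} 216 (2019).
\bibitem{N20} D. Ntalampekos, A removability theorem for Sobolev functions and detour sets, \emph{Math. Z.} 296 (2020).
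\bibitem{N24a} D. Ntalampekos, Metric definition of quasiconformality and exceptional sets, \emph{Math. Ann.} 389 (2024).
\bibitem{N24b} D. Ntalampekos, CNED sets: countably negligible for extremal distances, \emph{Selecta Math.} 30 (2024); arXiv:2303.13187.
\bibitem{N26} D. Ntalampekos, CNED sets and Sobolev removability, arXiv:2612.05424 (2026).
\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{RS} M. R\"ockner, B. Schmuland, Tightness of general $C_{1,p}$ capacities on Banach space, \emph{J. Funct. Anal.} 108 (1992).
\bibitem{SSS} W. Smith, A. Stanoyevitch, D.~A. Stegenga, Smooth approximation of Sobolev functions on planar domains, \emph{J. London Math. Soc.} 49 (1994).
\bibitem{VG} S.~K. Vodop'yanov, V.~M. Gol'dshtein, Criteria for the removability of sets in spaces of $L^1_p$, quasiconformal and quasi-isometric mappings, \emph{Siberian Math. J.} 18 (1977).
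\bibitem{Wi} M. Williams, Geometric and analytic quasiconformality in metric measure spaces, \emph{Proc. Amer. Math. Soc.} 140 (2012).
\bibitem{Zi} W.~P. Ziemer, Extremal length and $p$-capacity, \emph{Michigan Math. J.} 16 (1969).
\end{thebibliography}

\end{document}
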